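\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\title[Divisorial contractions to non-Gorenstein points]
{A short proof of the classification of three-fold divisorial contractions to non-Gorenstein points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rd}[1]{\lfloor{#1}\rfloor}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}}

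\begin{document}

\begin{abstract}
Kawakita classified the three-fold divisorial contractions to a terminal point of index $n\ge2$. Over a c$A/n$ point they are explicit weighted blow-ups, and over the other points the discrepancy is $1/n$ outside six cases, all of which occur. We give a short proof of the whole theorem which does not pass through the general elephant theorem. Coordinates are read off from the Hilbert series of the valuation defined by the exceptional divisor. They are then controlled by an inequality for Jacobians and by comparison with two divisors of small discrepancy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
A step of the minimal model program is either a flip or a divisorial contraction, and applications to particular three-folds require these maps in explicit form. We work with complex analytic germs. A \textit{divisorial contraction} is a proper bimeromorphic morphism $f\colon Y\to X$ of terminal three-folds which has a prime divisor $E$ as its exceptional locus and for which $-K_Y$ is relatively ample. This paper concerns the case
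\[
f\colon(Y\supset E)\to(X\ni P)
\]
in which $f(E)$ is a point $P$. We write $n$ for the Cartier index of $K_X$ at $P$, and $K_Y=f^*K_X+(a/n)E$.

Mori \cite{Mo82} determined $f$ for smooth $Y$. Starting instead from $X$, Kawamata \cite{Km96} settled the case of a quotient singularity, and Hayakawa \cite{Ha99}, \cite{Ha00} the case $n\ge2$, $a=1$. Kawakita studied Gorenstein points in \cite{Ka01}, \cite{Ka02}, \cite{Ka03}, and then obtained the following classification in \cite{Ka05}. See also \cite{Ka12} and the account in \cite[Chapter 3]{Ka24}.

\begin{theorem}[Kawakita]\label{thm:main}
Let $f$ be as above, with $n\ge2$.
\begin{enumerate}
\item[(i)]
Suppose that $P$ is of type c$A/n$. Then $P\in X$ can be written as
\[
o\in(x_1x_2+g(x_3^n,x_4)=0)\subset\bC^4/\tfrac1n(1,-1,b,0)
\]
in such a way that $f$ is the blow-up with weights $(r_1/n,r_2/n,a/n,1)$, where
\begin{enumerate}
\item[(a)] $n$ divides $a-br_1$ and $an$ divides $r_1+r_2$,
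\item[(b)] $\gcd((a-br_1)/n,r_1)=1$,
\item[(c)] the weighted order of $g$ is $(r_1+r_2)/n$, and
\item[(d)] the coefficient of $x_3^{(r_1+r_2)/a}$ in $g$ is not zero.
\end{enumerate}
Conversely, every such blow-up of a c$A/n$ point is a divisorial contraction.
\item[(ii)]
Suppose that $P$ is not of type c$A/n$. Then either $a=1$ or $f$ is as in a line of Table \textup{\ref{tbl:main}}. Every line is realised by some $f$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\caption{}\label{tbl:main}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|c|l}
\hline
& $P$ & $a/n$ & points of $Y$ where $E$ is not Cartier\\
\hline
1 & c$D/2$ & $1$ & $\frac1{2r'}(1,-1,r'+2)$, with $r'\ge3$ odd\\
2 & c$D/2$ & $1$ & one point with basket $2\times\frac1{2r'}(1,-1,r'+1)$, $r'$ even\\
3 & c$D/2$ & $2$ & $\frac1{2r'}(1,-1,r'+4)$, with $r'\ge7$, $r'\equiv\pm1$ modulo $8$\\
4 & c$D/2$ & $a/2$ & $\frac1r(1,-1,\frac{a+r}2)$ and $\frac1{r+2}(1,-1,\frac{a+r+2}2)$, $a$ and $r$ odd\\
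5 & c$D/2$ & $a/2$ & $\frac1r(1,-1,\frac{a+r}2)$ and $\frac1{r+4}(1,-1,\frac{a+r+4}2)$, $a+r$ even\\
6 & c$E/2$ & $1$ & $\frac16(1,5,5)$ and $\frac12(1,1,1)$\\
\hline
\end{tabular}
\end{table}

The proof in \cite{Ka05} rests on a strong form of the general elephant theorem, which states that a general $S\in|{-K_Y}|$ is Du Val and also gives the dual graph of $S\to f(S)$. This is reached by a long study of curves in $E$ in the manner of \cite{Mo88} and by case-by-case work with Dynkin diagrams. Cyclic covers of $f$ are used when $\gcd(a,n)>1$, and \cite{Km96}, \cite{Ha99} are quoted for part of (i). Our proof needs none of these. It does not reprove the general elephant theorem, which is of interest in its own right.

Here is the method. Let $R$ be the graded ring of the valuation $\ord_E$ on the index-one cover of $X$. When $a\ge2$, the singular Riemann--Roch formula leaves only three kinds of Hilbert series for $R$. The congruences $an\mid r_1+r_2$ and $r'\equiv\pm1$ modulo $8$ already appear at this stage, as the absence of a pole. The cover has at most four coordinates, and at most one of them is invariant. Hence the series nearly determines the orders of well-chosen coordinates along $E$.

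The next ingredient is the fact that a logarithmic form has at most a simple pole along $E$. At a c$A/n$ point it gives
\[
\ord_Ex_3+\ord_Ex_4\le a/n+1,
\]
and equality forces $f$ to be the weighted blow-up. This proves (i) at once when $a\le n$. At a c$D/2$ point the same fact bounds the weighted order of the equation from below, which leads to the differences $0$, $2$, $4$ between the two indices in lines 2, 4, 5. One situation escapes these arguments, that in which a member of $|{-K_X}|$ has multiplicity less than $a/n$ along $E$. There we write down two divisors over $P$ of discrepancy at most one. They are toric over the same quotient singularity of $Y$, and a comparison of monomials finishes the proof.

We take from the literature the classification of terminal singularities with its standard complements, Reid's Riemann--Roch formula, relative vanishing, algebraisation, and Kawamata's theorem on minimal discrepancies. They are recalled in Section \ref{sec:numerical}. No classification result for divisorial contractions is quoted, but several ideas are borrowed. Riemann--Roch along $E$, the resulting list of baskets and the use of a divisor of discrepancy $1/n$ are Kawakita's \cite{Ka01}, \cite{Ka05}. So are the search for coordinates in the low degrees of $R$ \cite{Ka05}, \cite{Ka12}, and all the examples. Reading generators and relations from a Hilbert series is the graded ring method explained in \cite{ABR02}. Lemma \ref{lem:jac} is a version of the familiar description of monomial valuations by log discrepancies, compare \cite[Section 5]{JM12}. Divisors of small discrepancy are constructed by weighted blow-ups as in \cite{Km93}, \cite{Ha99}, \cite{Ha00}.

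Section \ref{sec:numerical} computes the Hilbert series, and Section \ref{sec:coordinates} derives coordinates from it. Part (i) of the theorem is proved in Section \ref{sec:cA}. Part (ii) is proved in Sections \ref{sec:exceptional} and \ref{sec:cD}, which also contain the examples.

\section{Numerical results}\label{sec:numerical}
Let $X^\sharp\to X$ be the index-one cover, with local ring $(A,\fm)$. The action of $\mu_n$ is free outside the origin and gives a decomposition $A=\bigoplus_{i\in\bZ/n}A_i$. We call $i$ the \textit{character} of an element of $A_i$. We normalise it so that a semi-invariant generator $\omega$ of the canonical sheaf has character $1$; thus $A_i\cong\cO_X(-iK_X)$. For $n=2$, elements of character $1$ are called \textit{odd}. A series \textit{contains} a monomial if the coefficient is not zero.

\begin{theorem}[\cite{Re83}, \cite{Mo85}, \cite{KS88}]\label{thm:terminal}
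In suitable semi-invariant coordinates $x_1,\dots,x_4$, the cover $X^\sharp$ is a hypersurface $\phi=0$ in the following list, where $\phi_{\ge k}$ denotes a series of order at least $k$.
\[
\begin{array}{l|l|l}
\hline
\text{type}&\text{characters}&\phi\\
\hline
\mathrm cA/n&(c,-c,1,0)&x_1x_2+g(x_3^n,x_4),\quad \gcd(c,n)=1\\
\mathrm cAx/4&(1,3,1,2)&x_1^2+x_2^2+\phi_{\ge2}(x_3,x_4)\\
\mathrm cAx/2&(1,1,1,0)&x_1^2+x_4^2+\phi_{\ge4}(x_2,x_3)\\
\mathrm cD/3&(1,2,1,0)&x_4^2+\phi_{\ge3}(x_1,x_2,x_3)\\
\mathrm cE/2&(1,1,1,0)&x_1^2+x_4^3+\phi_{\ge4}(x_2,x_3,x_4)\\
\mathrm cD/2&(1,1,1,0)&x_1^2+x_2x_3x_4+x_2^{2i}+x_3^{2j}+x_4^k,\quad\text{or}\\
&&x_1^2+x_2^2x_4+cx_2x_3^m+g(x_3^2,x_4)\\
\hline
\end{array}
\]
In type c$D/2$ one has $i,j\ge2$, $k\ge3$, $c\in\bC$, $m\ge3$ odd and $g\in(x_3^4,x_3^2x_4^2,x_4^3)$. Conversely, if an equation in the first line, with $n\ge1$, defines at worst an isolated singularity and the action on it is free outside the origin, then the quotient is terminal.
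\end{theorem}

The quotient singularities are those of type c$A/n$ in which $g$ contains $x_4$. For $n=2$ the type of a non-quotient point can be recognised in any semi-invariant coordinates. It is c$A/2$ if the quadratic part of $\phi$ in the odd variables has rank at least two. Otherwise that part is a square $\ell^2\neq0$, and the type is c$Ax/2$ if $\phi$ contains $x_4^2$. In the remaining case it is c$E/2$ if the cubic part of $\phi$ modulo $\ell$ is a multiple of $x_4^3$, and c$D/2$ if not.

Each non-Gorenstein point of $Y$ deforms to a \textit{basket} of quotient singularities $Q$ of type $\frac1{r_Q}(1,-1,b_Q)$, with $\gcd(b_Q,r_Q)=1$ \cite[(6.4)]{Re87}. The members are of one and the same type and have the index of the point, except that a c$Ax/4$ point has one member of index $4$ and others of index $2$. Only quotient singularities have a basket with one member. A $\bQ$-Cartier Weil divisor $D$ is locally linearly equivalent to some $i_QK_Y$ with $i_Q\ge0$ \cite[Corollary 5.2]{Km88}. By \cite{Ar68}, \cite{Ar69} we may assume that $X$ is projective and smooth outside $P$. Reid's formula \cite[Theorem 10.2]{Re87} then reads
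\begin{equation}\label{eqn:RR}
\begin{split}
\chi(\cO_Y(D))={}&\chi(\cO_Y)+\tfrac1{12}D(D-K_Y)(2D-K_Y)+\tfrac1{12}D\cdot c_2(Y)\\
&+\sum_Q\sum_{0\le j<i_Q}\Bigl(B_Q(jb_Q)-\frac{r_Q^2-1}{12r_Q}\Bigr),
\end{split}
\end{equation}
where $B_Q$ is the function on $\bZ/r_Q$ given by $B_Q(k)=k(r_Q-k)/2r_Q$ for $0\le k\le r_Q$.

Set $\alpha:=a/n$ and
\[
\Gamma:=(\bZ s\oplus\bZ h)/\bZ(ns-ah).
\]
An element $\gamma=is+jh$ stands for the divisor $D_\gamma=-iK_Y-jE$. It is determined by $|\gamma|:=i\alpha+j$ together with $\ch\gamma:=i\in\bZ/n$. The torsion subgroup is defined by $|\gamma|=0$ and has order $\gcd(a,n)$. If $|\gamma|>0$, then $\bZ\gamma$ has index $n|\gamma|$ in $\Gamma$.

If $E\sim mK_Y$ at $Q$, we let $v_Q$ be the residue of $mb_Q$ modulo $r_Q$, and we choose the sign of $b_Q$ so that $v_Q\le r_Q/2$. As $nK_Y\sim aE$, there is a surjection
\[
\pi_Q\colon\Gamma\to\bZ/r_Q,\qquad s\mapsto b_Q,\quad h\mapsto v_Q.
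\]
We use the same symbols for a point of $Y$, taking a member of its basket with the same index. Let $J$ be the list of the pairs $(r_Q,v_Q)$ with $v_Q\ne0$. We call $f$ \textit{ordinary} if $J=\{(r_1,1),(r_2,1)\}$ with $1\le r_1\le r_2$, and \textit{exceptional} otherwise. Here $(1,1)$ is a dummy entry, which contributes nothing to the formulae below. Unlike \cite{Ka05}, we do not ask whether the two entries come from distinct points.

For a semi-invariant $y$ put $\nu(y):=\ord_E(y^n)/n$. We define
\[
A^\gamma:=\{y\in A_{\ch\gamma}\mid\nu(y)\ge|\gamma|\}=f_*\cO_Y(D_\gamma),\qquad
R_\gamma:=A^\gamma/A^{\gamma+h}.
\]
In the graded ring $R=\bigoplus R_\gamma$, a product of non-zero homogeneous elements is not zero. One has $R_0=\bC$, and $R_\gamma=0$ for every other $\gamma$ with $|\gamma|\le0$. Set
\[
H:=\sum_\gamma(\dim R_\gamma)t^\gamma,\qquad
\Delta(\gamma):=\dim R_\gamma-\dim R_{\gamma-s},\qquad\lambda:=\alpha E^3>0.
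\]

\begin{lemma}\label{lem:RR}
\begin{enumerate}
\item[(i)]
$\lambda=2-\sum_Qv_Q(r_Q-v_Q)/r_Q$. If $|\gamma|\ge0$ and $k_Q\in[0,r_Q)$ represents $\pi_Q(\gamma)$, then
\begin{equation}\label{eqn:Delta}
\Delta(\gamma)=1+\lambda|\gamma|-\sum_Q\Bigl(\frac{k_Qv_Q}{r_Q}-\max\{0,k_Q+v_Q-r_Q\}\Bigr).
\end{equation}
\item[(ii)]
Let $\kappa$ be the least common denominator of the $v_Q/r_Q$. Then the integer $\kappa\lambda$ is divisible by $an/\gcd(a,n)^2$.
\item[(iii)]
Let $a\ge2$ and let $\zeta$ be a primitive $a$-th root of unity. The rational function obtained from $H$ by the substitution $t^{is+jh}\mapsto\zeta^jt^{ai+nj}$ has no pole at $t=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The higher direct images of $\cO_Y(D)$ vanish when $D-K_Y$ is $f$-nef \cite[Theorem 1-2-5]{KMM87}. Thus $\dim R_\gamma=\chi(D_\gamma)-\chi(D_\gamma-E)$ for $|\gamma|\ge-\alpha$. By (\ref{eqn:RR}), the difference $\chi(D+K_Y)-\chi(D)$ equals $\frac12D^2K_Y+\sum B_Q(i_Qb_Q)$ up to a constant independent of $D$. Therefore
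\[
\Delta(\gamma)=\lambda(|\gamma|+\tfrac12)+\sum_Q\bigl(B_Q(k_Q+v_Q)-B_Q(k_Q)\bigr)
\]
for $|\gamma|\ge0$. The case $\Delta(0)=1$ gives $\lambda$, and subtracting this case gives (\ref{eqn:Delta}).

The divisor $\kappa E$ is Cartier and $Y$ has isolated singularities, so $\kappa\lambda/\alpha=\kappa E^3$ is an integer. So is $\kappa\lambda\alpha$, by (\ref{eqn:Delta}) for $\gamma=s$. This proves (ii).

For $|\gamma|\ge0$, formula (\ref{eqn:RR}) expresses $\dim R_\gamma$ as a polynomial in $|\gamma|$ plus a linear combination of homomorphisms $\Gamma\to\bC^*$, each of which factors through some $\pi_Q$. Since $\pi_Q(s)$ is a generator, none of them is inverse to $is+jh\mapsto\zeta^j$. Hence the function in (iii) is a linear combination of series $\sum_{|\gamma|\ge0}\theta(\gamma)|\gamma|^kt^{n|\gamma|}$ in which $\theta\colon\Gamma\to\bC^*$ is non-trivial. Such a series is either zero or has its only pole at a root of unity other than $1$.
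\end{proof}

\begin{lemma}\label{lem:low}
Let $F\ne E$ be a prime divisor over $X$ with centre $P$ and discrepancy $c/n\le1$. Then its centre on $Y$ is a non-Gorenstein point $Q$. Write $p/r_Q$ for its discrepancy over $Y$ and $q/r_Q$ for $\ord_FE$. Then $p$ and $q$ are positive integers, and
\[
np+aq=cr_Q,\qquad\pi_Q(qs+ph)=0.
\]
If $c\le a$, then $q<r_Q$ and $v_Q\neq0$. If $c=1$, then $qs+ph$ generates $\ker\pi_Q$.
\end{lemma}

\begin{proof}
The discrepancy over $Y$ is $c/n-\alpha\ord_FE$, which lies strictly between $0$ and $1$. This gives the centre and the first equality. The order along $F$ of a canonical divisor of $Y$ is $-p/r_Q$ modulo $\bZ$. So $E\sim mK_Y$ at $Q$ gives $q+mp\equiv0$ modulo $r_Q$, which is the second equality. If $c\le a$, then $0<\ord_FE<1$ and $E$ is not Cartier at $Q$. If $c=1$, then $\bZ(qs+ph)$ has index $r_Q$ in $\Gamma$.
\end{proof}

\begin{theorem}\label{thm:numerical}
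If $a\ge2$, then one of the following holds.
\begin{enumerate}
\item[(O)]
$f$ is ordinary, $r_2\ge a+n$, and $r_1+r_2=Nan$ for an integer $N$. The kernels of the two maps $\pi_Q$ are generated by elements $\rho_1,\rho_2$ with $|\rho_i|=r_i/n$. Their characters are opposite units, and
\[
H=\frac{1-t^{\rho_1+\rho_2}}{(1-t^{\rho_1})(1-t^{\rho_2})(1-t^s)(1-t^h)}.
\]
\item[(E1)]
$n=2$, $\alpha\in\{1,2\}$, $J=\{(2r',2)\}$ with $r'\ge3$ odd, and $b_Q\equiv r'+2\alpha$. If $\alpha=2$, then $r'\equiv\pm1$ modulo $8$. For the odd element $\sigma$ with $|\sigma|=(r'-1)/2$,
\[
H=\frac{(1+t^\sigma)(1+t^{\sigma+h})}{(1-t^s)(1-t^h)(1-t^{r'h})}.
\]
\item[(E2)]
$a=n=2$, $J=\{(6,2),(2,1)\}$, and $b_Q\equiv5$ for the first entry. Modulo the terms with $|\gamma|\ge8$,
\[
H\equiv\frac1{(1-t^{s+h})(1-t^{s+3h})(1-t^s)(1-t^{3h})}.
\]
\end{enumerate}
Except in \textup{(O)} with $r_1=r_2$, the points where $E$ is not Cartier are quotient singularities, one for each entry of $J$ other than $(1,1)$.
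\end{theorem}

\begin{proof}
By \cite{Km93}, a terminal point of index $n\ge2$ carries a divisor of discrepancy $1/n$. Lemma \ref{lem:low} thus provides an entry $(r_0,v_0)$ of $J$ whose map $\pi_0$ is injective on torsion, and integers $p,q\ge1$ with
\begin{equation}\label{eqn:r0}
r_0=np+aq,\qquad pv_0+qb_0\equiv0\pmod{r_0}.
\end{equation}
Note also that $\Delta(\tau)=0$ for every torsion element $\tau\neq0$.

\step{Step 1. The ordinary case.}
We have $r_2\ge r_0\ge a+n$, and (\ref{eqn:Delta}) reads $\Delta(\gamma)=1+\sum_i(|\gamma|-k_i)/r_i$. For torsion $\tau\ne0$ this gives $k_1/r_1+k_2/r_2=1$, so $k_1k_2\neq0$. The two kernels are therefore torsion-free, and have generators $\rho_i$ with $|\rho_i|=r_i/n$. Writing $\gamma=k_ih+m_i\rho_i$, we see that $\ch\rho_i$ is a unit and that
\[
\Delta(\gamma)=1+(m_1+m_2)/n.
\]
This is an integer, so $\ch\rho_1=-\ch\rho_2$. Give the variables $x,y,u$ the degrees $\rho_1,\rho_2,h$. For $|\gamma|\ge0$ there are $1+\rd{m_1/n}$ monomials of degree $\gamma$ in $x,u$, and $1+\rd{m_2/n}$ in $y,u$. The two sets share a monomial exactly when $n\mid m_1$. Hence $\Delta$ is the Hilbert function of $\bC[x,y,u]/(xy)$, which gives $H$. By Lemma \ref{lem:RR}(iii) the numerator must cancel the zero of $1-t^s$, that is, $\rho_1+\rho_2\in\bZ s$. This element has character $0$, so it equals $Nns$ for some $N$.

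\step{Step 2. In the exceptional case $\gcd(a,n)>1$.}
Since $\lambda>0$ and $v_Q\le r_Q/2$, we have $\sum v_Q\le3$. Either $J=\{(r,2)\}$, or $\sum v_Q=3$ and $\lambda=\sum v_Q^2/r_Q-1$. The possibilities are as follows.
\[
\begin{array}{l|l||l|l}
\hline
J&\kappa\lambda&J&\kappa\lambda\\
\hline
(r,2)&4/\gcd(2,r)&(r,2),(2,1);\ r=6,7&1\\
(r,3);\ r=6,7,8&1,2,1&(2,1),(2,1),(r,1)&\le2\\
(4,2),(r,1)&\le2&(2,1),(3,1),(r,1);\ r=3,4,5&1\\
(5,2),(r,1);\ r=2,3,4&3,2,1&&\\
\hline
\end{array}
\]
If $a$ and $n$ were co-prime, then $an\ge6$ would contradict Lemma \ref{lem:RR}(ii).

\step{Step 3. The case $J=\{(r,2)\}$.}
For torsion $\tau\ne0$, the equality $\Delta(\tau)=0$ means $\pi_0(\tau)=r/2$. So $\gcd(a,n)=2$ and $r=2r'$ with $r'\ge2$. By Lemma \ref{lem:RR}(ii), $(a,n)$ is $(2,2)$, $(4,2)$ or $(2,4)$. In the last case $\Delta(s)\in\bZ$ gives $2b_0\equiv2$, so that $\pi_0$ kills the torsion element $2s-h$. Hence $n=2$ and $\tau=s-\alpha h$. Then $b_0\equiv r'+2\alpha$, and $r'$ is odd because $b_0$ is a unit. For $j\ge0$, formula (\ref{eqn:Delta}) becomes
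\[
\Delta(jh)=1+2\Bigl\lfloor\frac j{r'}\Bigr\rfloor,\qquad
\Delta(jh+\tau)=\Bigl\lfloor\frac{2j+r'+1}{2r'}\Bigr\rfloor+\Bigl\lfloor\frac{2j+r'-1}{2r'}\Bigr\rfloor.
\]
Thus $(1-t^s)(1-t^h)H=1+(t^\sigma+t^{\sigma+h}+2t^{r'h})/(1-t^{r'h})$, which is the stated formula since $2\sigma+h=r'h$. If $a=4$, then $\sigma=s+\frac{r'-5}2h$. Lemma \ref{lem:RR}(iii) requires $(r'-5)/2$ or $(r'-3)/2$ to be $2$ modulo $4$, that is, $r'\equiv\pm1$ modulo $8$.

\step{Step 4. The case $\sum v_Q=3$.}
By (\ref{eqn:r0}) and Step 2, the number $r_0$ is composite. Take $\tau$ of prime order. By (\ref{eqn:Delta}), the sum $\sum k_Qv_Q/r_Q$ for $\tau$ is an integer. Suppose that $\gcd(r_0,v_0)=1$. Then the term of $(r_0,v_0)$ is not an integer. However, the other terms do add up to an integer. For $J=\{(8,3)\}$ there are none. An entry $(4,2)$ has $k_Q\in\{0,2\}$, and two entries $(2,1)$ have equal $k_Q$. In the remaining cases $J$ is $\{(5,2),(4,1)\}$ or $\{(2,1),(3,1),(4,1)\}$. Here $r_0=4$ forces $a=n=2$ and $\tau=s-h$, so the other $k_Q$ vanish.

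This contradiction shows that $(r_0,v_0)$ is $(4,2)$, $(6,2)$ or $(6,3)$. By (\ref{eqn:r0}) we have $v_0\mid q$, so $r_0\ge2+2v_0$. Only $(6,2)$ survives, with $a=n=2$, $(p,q)=(1,2)$ and $b_0\equiv5$. For $j=0,\dots,7$, formula (\ref{eqn:Delta}) gives
\[
\Delta(jh)=1,0,0,1,1,0,2,1,\qquad\Delta(jh+\tau)=0,0,1,0,1,1,1,1.
\]
These are the numbers of monomials in three variables of degrees $2h+\tau$, $4h+\tau$, $3h$. This proves (E2).

\smallskip
Finally, a non-quotient point at which $E$ is not Cartier contributes to $J$ two equal entries, or $(4,2)$, or both $(4,1)$ and $(2,1)$. The pair $(r_1,r_2)=(2,4)$ does not occur in (O), as it would give $a=n=2$ and $4\mid6$.
\end{proof}

In case (O) with $r_1<r_2$, we write $Q_2$ for the quotient singularity of index $r_2$.

\section{Coordinates and relations}\label{sec:coordinates}
We begin with the inequality for Jacobians.

\begin{lemma}\label{lem:jac}
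Let $F$ be a prime divisor with centre $P$ and discrepancy $\beta$. Let $y_1,y_2,y_3\in A$ be non-zero semi-invariants, and write $dy_1\wedge dy_2\wedge dy_3=\Theta\omega$. Then
\[
\ord_F\Theta\ge\textstyle\sum_i\ord_Fy_i-1-\beta.
\]
Equality holds if and only if the initial forms of the $y_i$ in the graded ring of $\ord_F$ are algebraically independent.
\end{lemma}

\begin{proof}
The meromorphic form $\bigwedge_id\log y_i^n$ on $X$ has order $\ord_F\Theta+\beta-\sum\ord_Fy_i$ along $F$. At the generic point of $F$ write $y_i^n=c_ie^{m_i}$, with $e$ a uniformiser and $c_i$ a unit. Then the form has at most a simple pole. Its residue vanishes exactly when the form $\bigwedge_id\log(c_i|_F\,e^{m_i})$ on $F\times\bC^*$ does, that is, when the three functions $c_i|_F\,e^{m_i}$ are algebraically dependent. These functions are the initial forms of the $y_i^n$. Taking norms shows that the initial forms of the $y_i$ are dependent if and only if their $n$-th powers are.
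\end{proof}

For $X^\sharp=(\phi=0)\subset\bC^4$ and $F=E$, the residue formula for $\omega$ gives
\begin{equation}\label{eqn:jac}
\nu(\partial\phi/\partial x_i)\ge\textstyle\sum_{j\ne i}\nu(x_j)-1-\alpha,
\end{equation}
with equality if and only if the $x_j$ for $j\neq i$ are algebraically independent in $R$. The lemma also applies to a point of $Y$.

\begin{corollary}\label{cor:toric}
In Lemma \textup{\ref{lem:low}}, suppose that $c\le a$ and that $Q$ is a quotient singularity $\frac1r(1,-1,b_Q)$ with $v_Q=1$. Then, in any coordinates $\xi_1,\xi_2,\xi_3$ of these characters, $\ord_F$ is the monomial valuation with weights $(r-q,q,p)/r$.
\end{corollary}

\begin{proof}
The order of $\xi_1\xi_2$ is a positive integer. The order of $\xi_3$, which defines an anti-canonical divisor, is positive and congruent to $p/r$ modulo $\bZ$. By Lemma \ref{lem:jac} their sum is at most $1+p/r$. So equality holds and $\ord_F$ is monomial. A local equation of $E$ has the same character as $\xi_2$, whence $\ord_F\xi_2=q/r$.
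\end{proof}

Let $x_1,\dots,x_m$ be non-zero semi-invariant generators of $\fm$. The \textit{degree} of $x_i$ is the element $\gamma_i\in\Gamma$ which has the character of $x_i$ and satisfies $|\gamma_i|=\nu(x_i)$. This grades the polynomial ring $T:=\bC[x_1,\dots,x_m]$, and a polynomial of degree $\gamma$ is said to have \textit{weight} $|\gamma|$. Let $I$ be the kernel of the graded map $T\to R$. A \textit{relation} is a non-zero homogeneous element of $I$. For a semi-invariant series $\theta$, we write $\wt\theta$ for its weighted order and $\theta_0$ for its part of lowest weight. Then $\nu(\theta)\ge\wt\theta$, and the inequality is strict exactly when $\theta_0$ is a relation. In particular $\phi_0$ is a relation.

\begin{lemma}\label{lem:filtration}
\begin{enumerate}
\item[(i)]
If $I_{\gamma-jh}=0$ for all $j\ge1$, then $T_\gamma\to R_\gamma$ is surjective.
\item[(ii)]
Let $\psi$ be an irreducible relation in a set of variables, all but one of which are algebraically independent in $R$. Then $\psi$ divides every relation in these variables.
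\item[(iii)]
Let $I'$ be generated by the lowest parts of some equations of $X^\sharp$. If $I'=I$, or if $T/I'$ has Hilbert series $H$, then $f$ is the blow-up with weights $\nu(x_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent an element of $A^\gamma$ by a semi-invariant series $\theta$. If $\wt\theta<|\gamma|$, then $\theta_0$ is a relation of degree $\gamma-jh$ with $j\ge1$. This proves (i). In (ii), the quotient by $\psi$ is a domain algebraic over the polynomial ring in the independent variables, so each of its non-zero ideals contains a non-zero element of that ring.

For (iii), let $W^\gamma\subset A^\gamma$ consist of the elements which have a representative with $\wt\theta\ge|\gamma|$. If $I'=I$, then a representative of smaller weighted order can be improved by subtracting multiples of the equations, so $W^\gamma=A^\gamma$. If $T/I'$ has Hilbert series $H$, then the codimension of $W^\gamma$ in $A_{\ch\gamma}$ is at most $\sum_{j\ge1}\dim(T/I')_{\gamma-jh}$. This is the codimension of $A^\gamma$, so again $W^\gamma=A^\gamma$. Now $Y=\operatorname{Proj}\bigoplus_{j\ge0}A^{jh}$ as $-E$ is $f$-ample, while the weighted blow-up is $\operatorname{Proj}\bigoplus_{j\ge0}W^{jh}$.
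\end{proof}

We say that the $x_i$ are \textit{adapted coordinates} if they generate $\fm$ minimally and $\sum\nu(x_i)$ is as large as possible. They exist, since the $f$-ampleness of $-E$ gives $A^\gamma\subset\fm^2$ for large $|\gamma|$. By Theorem \ref{thm:terminal}, there are at most four of them and at most one is invariant.

For the rest of this section the coordinates are adapted. Then no relation has a linear term, for otherwise it could replace a coordinate and increase the sum. Let $d\le\infty$ be the least weight of a relation. A relation of weight $d$, called \textit{lowest}, involves only coordinates of weight less than $d$ and is divisible by none of them. So it involves at least two coordinates, and if it involves exactly two, then it contains a pure power of each.

\begin{lemma}\label{lem:count}
Write $H=\prod_{|\gamma|>0}(1-t^\gamma)^{-\epsilon(\gamma)}$. For $|\gamma|\le d$, the number of coordinates of degree $\gamma$ is $\epsilon(\gamma)+\dim I_\gamma$.
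\end{lemma}

\begin{proof}
By Lemma \ref{lem:filtration}(i), modulo the terms with $|\gamma|>d$ we have
\[
H\equiv\prod_i(1-t^{\gamma_i})^{-1}\prod_{|\gamma|=d}(1-t^\gamma)^{\dim I_\gamma}.
\]
The exponents in such a product are unique, by induction on $|\gamma|$.
\end{proof}

\begin{theorem}\label{thm:coordE}
In case \textup{(E1)} the adapted coordinates $x,y,z,u$ have degrees $\sigma,\sigma+h,s,h$, and $\wt\phi\ge r'$. In case \textup{(E2)} they have degrees $s+h,s+3h,s,3h$, and $\wt\phi\ge8$. In both cases $\nu\ge\alpha$ on $A_1$.
\end{theorem}

\begin{proof}
In (E1) we have $|\sigma|\ge\alpha\ge1$. Suppose that $d\le|\sigma|$. By Lemma \ref{lem:count}, a lowest relation involves just two coordinates $z,u$, of degrees $s,h$. It contains a power of $u$, so it is invariant, and Lemma \ref{lem:count} yields a second invariant coordinate. This is impossible. So $d\ge|\sigma|+1$, and the four degrees occur. There is no fifth coordinate, so $d\ge2|\sigma|=r'-1$. If $\wt\phi=r'-1$, then a non-zero derivative $\partial\phi_0/\partial x_i$ is not a relation, and $\nu(\partial\phi/\partial x_i)=r'-1-\nu(x_i)$ contradicts (\ref{eqn:jac}).

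In (E2), if $d\le3$ then a lowest relation involves just two coordinates, of weights $1$ and $2$. It contains a non-linear power of the latter, which is absurd. So the four degrees occur, and $d\ge8$ as there is no fifth coordinate. The last assertion holds because every odd coordinate has weight at least $\alpha$.
\end{proof}

In the ordinary case, a relation and a coordinate of the same degree may cancel in $H$.

\begin{theorem}\label{thm:coordO}
In case \textup{(O)}, suppose that $2a\ge n$. Then there are four adapted coordinates $x,y,z,u$, of degrees $\rho_1,\delta,s,h$, where $\ch\delta=\ch\rho_2$ and $|\delta|>\alpha$. One of the following holds.
\begin{enumerate}
\item[(O1)]
$\delta=\rho_2$ and $\wt\phi\ge Na$. If $\wt\phi=Na$, then $f$ is the weighted blow-up in these coordinates.
\item[(O2)]
$|\delta|<|\rho_2|$, and there is a lowest relation $\psi(x,z,u)$ of degree $\delta$ which involves both $x$ and $z$. Let $d_0$ be the least weight of an invariant monomial divisible by $y$. Then every invariant relation has weight at least $d_0$, and those of weight $d_0$ are divisible by $\psi$.
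\end{enumerate}
\end{theorem}

\begin{proof}
Among $\rho_1,\rho_2,s,h$, the element $\rho_2$ has the largest weight, and $|\rho_2|\ge\alpha+1$. If $d\ge|\rho_2|$, then these four degrees occur by Lemma \ref{lem:count}. As there is no fifth coordinate, $d\ge|\rho_1+\rho_2|=Na$. Together with Lemma \ref{lem:filtration}(iii), this gives (O1).

Suppose that $d<|\rho_2|$. Let $\psi$ be a lowest relation and $\delta$ its degree. By Lemma \ref{lem:count}, the coordinates in $\psi$ are among three, $x,z,u$, of degrees $\rho_1,s,h$. Each of these is present as soon as its weight is at most $d$, and there is a further coordinate $y$ of degree $\delta$. If $\psi$ involved $u$ and just one other coordinate, then $\psi$ and $y$ would be invariant, which is impossible. So $\psi$ involves $x$ and $z$. It either involves $u$ or contains a power of $z$, whence $d\ge\min\{1,2\alpha\}=1$. Thus $x,y,z,u$ are all present. When one of four coordinates is invariant, the characters add up to $1$ by Theorem \ref{thm:terminal}. So $\ch\delta=-\ch\rho_1=\ch\rho_2$.

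The rings $T/(\psi)$ and $\bC[x,z,u]$ have the same Hilbert series $H'$, and
\begin{equation}\label{eqn:excess}
H-H'=\frac{t^{\rho_2}}{(1-t^{\rho_2})(1-t^s)(1-t^h)}.
\end{equation}
Since $|\delta|<|\rho_2|$, the invariant terms on the right have weight greater than $d_0$. Hence $\dim R_\gamma=\dim(T/(\psi))_\gamma$ for invariant $\gamma$ with $|\gamma|\le d_0$, and this number is $\dim T_\gamma$ when $|\gamma|<d_0$. The last assertion follows from Lemma \ref{lem:filtration}(i) by induction on the weight.
\end{proof}

We close with the usual quotient description of a weighted blow-up. Let $X^\sharp\subset\bC^m$ be a complete intersection of semi-invariants $\phi^{(k)}$ whose lowest parts form a regular sequence. Here the coordinates are given degrees $\gamma_i\in\Gamma$ of positive weight and of the right characters, where $\Gamma$ may be formed with any value of $a$. Take a variable $e$ of degree $-h$ and put
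\[
\cY:=\bigl(e^{-\wt\phi^{(k)}}\phi^{(k)}(e^{|\gamma_1|}x_1,\dots,e^{|\gamma_m|}x_m)=0\ \text{for all }k\bigr)\subset(\bC^m\setminus0)\times\bC.
\]
The weighted blow-up of $X$ is the quotient of $\cY$ by $\operatorname{Hom}(\Gamma,\bC^*)$, and its exceptional locus is the image of $\cE:=\cY\cap(e=0)$. The stabiliser of a point is dual to the quotient of $\Gamma$ by the degrees of its non-zero coordinates. The \textit{$x_i$-chart} is the quotient of the slice $x_i=1$ by the dual of $\Gamma/\bZ\gamma_i$. By adjunction, a reduced component of $\cE$ with trivial generic stabiliser defines a divisor of discrepancy
\begin{equation}\label{eqn:discrepancy}
\textstyle\sum_i|\gamma_i|-\sum_k\wt\phi^{(k)}-1.
\end{equation}
Along this divisor $x_i$ has order $|\gamma_i|$, unless the component lies in $x_i=0$, in which case the order is at least $|\gamma_i|+1$. If $\cE$ consists of one such component, then the exceptional divisor is Cartier exactly where the stabiliser fixes the variable $e$.

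\section{Contractions to points of type c$A/n$}\label{sec:cA}
Let $P$ be of type c$A/n$. Coordinates as in the first line of Theorem \ref{thm:terminal} will be called \textit{standard}. They have the form required in Theorem \ref{thm:main}(i), with $bc\equiv1$ modulo $n$.

\begin{theorem}\label{thm:standard}
If $\nu(x_3)\ge\alpha$ for some standard coordinates, then $f$ is as in Theorem \textup{\ref{thm:main}(i)} and is ordinary. Conversely, a blow-up satisfying \textup{(a)--(d)} is a divisorial contraction.
\end{theorem}

\begin{proof}
As $\partial\phi/\partial x_2=x_1$, inequality (\ref{eqn:jac}) reads $\nu(x_3)+\nu(x_4)\le\alpha+1$. Hence $\nu(x_3)=\alpha$, $\nu(x_4)=1$, and $x_1,x_3,x_4$ are algebraically independent in $R$. So $\wt g=\nu(g)=\nu(x_1)+\nu(x_2)$, and $\phi_0=x_1x_2+g_0$ is irreducible. By Lemma \ref{lem:filtration}(ii) and (iii), $f$ is the weighted blow-up, and (c) holds with $r_i:=n\nu(x_i)$. In this proof $\rho_1,\rho_2$ denote the degrees of $x_1,x_2$.

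If $a=1$, we obtain (d) by adding a general multiple of $x_3^n$ to $x_4$. Let $a\ge2$. The divisor $x_3=0$ on $Y$ is anti-canonical, so $K_Y$ is Cartier on the $x_3$-chart, and hence so is $E$. The stabiliser $\mu_a$ of the origin of that chart does not fix $e$. So the origin is not on $Y$, which is (d). Now $\rho_1+\rho_2\in\bZ ns$ and $s=b\rho_1+b_1h$ with an integer $b_1=(a-br_1)/n$, which gives (a). On the $x_1$-chart we eliminate $x_2$ and obtain $\frac1{r_1}(1,-1,b_1)$ with coordinates $x_4,e,x_3$. Its singularity is isolated exactly when (b) holds. The $x_2$-chart has the same shape, and $E$ is Cartier on the $x_4$-chart. Thus $f$ is ordinary.

Conversely, assume (a)--(d). By (a) the weights come from degrees $\rho_1,\rho_2,s,h$ with $\rho_1+\rho_2\in\bZ s$. By (b) the elements $s,\rho_1$ generate $\Gamma$, and so $s,\rho_2$ do too. Hence the first two charts are terminal quotients. By (d) the rest of $E$ lies in the $x_4$-chart, which has the form
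\[
(x_1x_2+\tilde g(x_3^n,e)=0)/\tfrac1n(1,-1,b,0),\qquad\tilde g(x_3^n,0)\neq0.
\]
Outside $e=0$ this hypersurface is smooth and the action is free. On $e=0$ it has finitely many singular or fixed points. So the chart is terminal by Theorem \ref{thm:terminal}. Finally $\cE=(x_1x_2+g_0=0)$ is integral, and the discrepancy (\ref{eqn:discrepancy}) is $a/n>0$.
\end{proof}

The next theorem completes the proof of Theorem \ref{thm:main}(i).

\begin{theorem}\label{thm:exist}
There exist standard coordinates with $\nu(x_3)\ge\alpha$.
\end{theorem}

\begin{proof}
If $\alpha\le1$, any standard coordinates will do, because $\nu(x_3)$ is positive and congruent to $\alpha$ modulo $\bZ$. The same is true in cases (E1) and (E2) by Theorem \ref{thm:coordE}. We may thus assume (O) with $\alpha>1$. Take $x,y,z,u$ as in Theorem \ref{thm:coordO}, and standard coordinates $x_1,\dots,x_4$. The embedding dimension is four, so $g$ does not contain $x_4$.

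Let $L$ be the part of character $1$ of $\fm/\fm^2$, and $W\subset L$ the image of $A^s$. Suppose that the quadratic part of $\phi$ is non-degenerate on the plane $\ell=x_4=0$ for some non-zero $\ell\in W$. Then we take a lift of $\ell$ in $A^s$ as the third coordinate, and the equivariant Morse lemma with parameters gives the desired standard coordinates. We assume that there is no such $\ell$ and derive a contradiction.

We have $x_3\notin W$, while $\nu(y),\nu(z)\ge\alpha$. So $x$ has character $1$, $r_1<a$, and $W$ is a hyperplane in $L$. We may order $x_1,x_2$ so that their characters are $1,-1$. If $n\ge3$, then $L=\langle x_1,x_3\rangle$ and our assumption gives $W=\langle x_1\rangle$. If $n=2$, then the quadratic part of $\phi$ on $x_4=0$ is $x_1x_2+cx_3^2$. For $c\neq0$, the forms $\ell$ on whose kernel it degenerates make up a quadric cone which contains no plane. So $c=0$ and $W=\langle x_1,x_2\rangle$.

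\step{Step 1. The order $m$ of $g$, as a series in $x_3^n$ and $x_4$, is at least two.}
We have just seen this for $n=2$. Let $n\ge3$ and suppose that $g$ contains $x_3^n$. On the axis $y=z=u=0$, the function $x_3$ vanishes to order $1$, and $x_1,x_4$ vanish to orders at least $n+1$ and $n$. So $\phi$, written in $x,y,z,u$, contains $x^n$, and $\wt\phi\le r_1$. In (O1) this contradicts $r_1<a$. In (O2), the relation $\psi$ contains a monomial $x^iz^ju^k$ with $j\ge1$ and $i+j\equiv-1$ modulo $n$. Thus $|\delta|>(n-1)r_1/n$, and $\wt\phi\ge d_0=|\delta|+r_1/n>r_1$ is again a contradiction.

\step{Step 2. Two divisors of minimal discrepancy.}
In the standard coordinates, the weights
\[
\Bigl(\frac1n,\,m-\frac1n,\,\frac1n,\,1\Bigr),\qquad\Bigl(m-1+\frac1n,\,1-\frac1n,\,\frac1n,\,1\Bigr)
\]
define distinct divisors $F_1,F_2$, of discrepancy $1/n$ by (\ref{eqn:discrepancy}). By Lemma \ref{lem:low}, the centre of each has index greater than $a>r_1$. So it is $Q_2$, and $qs+ph=\rho_2$. In particular $q\equiv-1$ modulo $n$, and $q\ne1$ if $n\ge3$. By Corollary \ref{cor:toric} the two divisors have different values of $q$. If $n=2$, exchanging $x_1$ and $x_2$ exchanges them. Hence we may always assume that $q\neq1$ for $F_1$.

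Choose $z_1\in A^s$ with linear part $x_1$. The weights above show that
\[
\ord_{F_1}z_1=1/n,\qquad\ord_{F_2}z_1>1/n.
\]
Let $\theta(\xi_1,\xi_2,\xi_3)$ be an equation at $Q_2$ of the effective anti-canonical divisor $f^*(z_1=0)-\alpha E$. It has the character of $\xi_3$. For either divisor, $z_1$ has order $1/n$ exactly when $\theta$ has order $p/r_2$. Since $r_2-q>p$, a monomial of this order and character is $\xi_3$, or $\xi_2^i$ with $iq=p$. In the latter case $s+ih\in\bZ\rho_2$, and its weight is $|\rho_2|/q$, so $q=1$. Thus $F_1$ shows that $\theta$ contains $\xi_3$. But then $\ord_{F_2}z_1\le1/n$, a contradiction.
\end{proof}

\section{Contractions of exceptional type}\label{sec:exceptional}
\begin{theorem}\label{thm:exceptional}
If $f$ is exceptional and $a\ge2$, then $f$ is as in line \textup{1}, \textup{3} or \textup{6} of Table \textup{\ref{tbl:main}}.
\end{theorem}

\begin{proof}
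By Theorem \ref{thm:numerical} only the type of $P$ remains to be found, and by Section \ref{sec:cA} it is not c$A/2$. We use the coordinates of Theorem \ref{thm:coordE}. In (E2) their weights are $2,4,1,3$ and $\wt\phi\ge8$. So $y^2$ is the only quadratic monomial that $\phi$ can contain, and $u^3$ is the only cubic one in $x,z,u$. Thus $P$ is of type c$E/2$.

In (E1) we have $\wt\phi\ge r'\ge3$, so $\phi$ does not contain $u^2$. If $P$ were of type c$E/2$, then $\phi$ would contain $u^3$. Then $r'=3$, the weights are $1,2,1,1$, and the quadratic part $\ell^2$ is a multiple of $y^2$. It follows that $\phi_0$ is the cubic part of $\phi$ modulo $y$, a multiple of $u^3$. A monomial is not a relation, so $P$ is of type c$D/2$.
\end{proof}

The examples here and in Section \ref{sec:cD} are those of \cite{Ka05}. In all of them $n=2$, the coordinates $x,y,z$ are odd, and $u$ is invariant. We check that $\cE$ is integral of dimension three, and we find the points of $\cE$ at which $\cY$ is singular or the stabiliser is non-trivial. These give finitely many terminal points of $Y$, and (\ref{eqn:discrepancy}) equals the weight of $z$. Hence $X$ is terminal and the blow-up is a divisorial contraction. The type of $P$ is read off from the equation, after eliminating the fifth coordinate $w$ if there is one. Note that the stabiliser is trivial wherever an odd coordinate and a coordinate of degree $h$ are both non-zero. It is also trivial wherever two odd coordinates whose weights differ by one are both non-zero.

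\begin{example}[Lines 1 and 3]
Let $w$ be invariant, and give $x,y,z,u,w$ the weights $\frac{r'-1}2,\frac{r'+1}2,\alpha,1,r'$ with $r'\ge3$. Define $X^\sharp$ by setting $e=1$ in the following equations of $\cY$:
\[
y^2+uw+g_1=0,\qquad x^2+g_2+u^{r'-1}+we=0.
\]
Here
\[
(g_1,g_2)=
\begin{cases}
(z^{r'+1},\ z^{r'-1})&\text{for $\alpha=1$, $r'$ odd},\\
(xz^{(r'+3)/4},\ z^{(r'-1)/2})&\text{for $\alpha=2$, $r'\equiv1$ modulo $8$},\\
(z^{(r'+1)/2},\ yz^{(r'-3)/4})&\text{for $\alpha=2$, $r'\equiv7$ modulo $8$}.
\end{cases}
\]
On $u\ne0$ we eliminate $w$. There $\cE$ is the smooth irreducible hypersurface $x^2+g_2+u^{r'-1}=0$, with trivial stabilisers. The locus $u=0$ in $\cE$ has dimension two, so $\cE$ is integral. Where $u=w=0$ we have $xyz\ne0$, so the stabiliser is trivial, and the Jacobian in $y,x$ is $4xy\neq0$. The $w$-chart is $\frac1{2r'}(1,-1,r'+2\alpha)$, with coordinates $y,x,z$. The point $P$ is of type c$D/2$.
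\end{example}

\begin{example}[Line 6]
Take the c$E/2$ point $y^2+u^3+xz^3u+x^4+z^8=0$, and give $x,y,z,u$ the weights $2,4,1,3$. The equation of $\cY$ has $u^3e$ in place of $u^3$, and $\cE$ is integral. The $u$-chart is $\frac16(1,5,5)$, with coordinates $x,y,z$. Along $u=e=0$ the space $\cY$ is smooth and at least two of $x,y,z$ are non-zero. The stabiliser there is trivial unless $z=0$. The locus $z=u=e=y^2+x^4=0$ is a single orbit, whose stabiliser $\mu_2$ negates $z,u,e$. It gives one point $\frac12(1,1,1)$.
\end{example}

\section{Ordinary contractions to points of type c$D/2$}\label{sec:cD}
It remains to treat case (O) when $P$ is not of type c$A/n$. Then $n\le4\le2a$, so Theorem \ref{thm:coordO} applies, and we keep its notation.

\begin{lemma}\label{lem:type}
$P$ is of type c$D/2$.
\end{lemma}

\begin{proof}
The coordinate $u$ is invariant, so $P$ is not of type c$Ax/4$. Suppose that it is of type c$Ax/2$, c$D/3$ or c$E/2$. Restricting to the fixed axis, we see that $\phi$ contains $u^k$ with $k=2,2,3$ respectively. So $\wt\phi\le k$.

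In (O2) we have $|\delta|\ge\alpha+1\ge2$ if $n=2$, and $|\delta|\ge1$ if $n=3$. Hence $d_0\ge k$. It follows that $\phi_0$ has weight $d_0=k$, contains $u^k$, and is divisible by $\psi$. This is impossible, since $\psi$ is not invariant and so contains no power of $u$.

In (O1) we have $Na\le k$, so $N=1$ and $1\le r_1\le an-a-n$. Therefore $(a,n)$ is $(2,3)$ or $(3,2)$, with $(r_1,r_2)=(1,5)$ and $\wt\phi=a$. Thus $f$ is the weighted blow-up. Identify $\Gamma$ with $\bZ$, so that $x,y,z,u,e$ have degrees $1,5,a,n,-n$ and the equation of $\cY$ has degree $6$. The origin of the $y$-chart lies on $Y$, and $E$ is not Cartier there, so it is the quotient singularity $Q_2$ of index $5$. The slice $y=1$ is a cover of degree $5$, unramified outside the origin, and is therefore smooth. Its equation has a linear term, which for reasons of degree comes from $xy$. But the quadratic part of $\phi$ is a square in types c$D/3$ and c$E/2$, and it does not contain $x^2$, whose degree is $2$. This is a contradiction.
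\end{proof}

\begin{lemma}\label{lem:two}
In the coordinates of Theorem \textup{\ref{thm:terminal}}, a c$D/2$ point is the centre of divisors $F_1,F_2$ of discrepancy $1$ with $\ord_{F_1}x_4=1$ and $\ord_{F_2}x_4\ge2$.
\end{lemma}

\begin{proof}
We apply (\ref{eqn:discrepancy}) with $a=n=2$. For the weights $(2,1,1,1)$, the lowest part of $\phi$ is $x_4(x_2x_3+c'x_4^2)$ or $x_4(x_2^2+c'x_4^2)$ with $c'\in\bC$. Its simple factor $x_4$ gives $F_2$. In the first normal form, any other factor gives $F_1$.

In the second normal form, let $k\ge3$ be the order of $g$ in $x_3,x_4$, or the minimum of this order and $2m-1$ if $c\neq0$. For the weights $(\lceil k/2\rceil,\rd{k/2},1,1)$ we have $\wt\phi=k$, so (\ref{eqn:discrepancy}) equals $1$. Write $g_k$ for the part of $g$ of degree $k$. If $k$ is even, then $\phi_0=x_1^2+g_k$ with $g_k\ne0$. If $k$ is odd, then $\phi_0=x_2^2x_4+c''x_2x_3^m+g_k$ with $(c'',g_k)\ne(0,0)$. In either case the discriminant in $x_1$, respectively $x_2$, is not zero. A factor involving that variable is therefore simple, and it gives $F_1$. The generic stabilisers are trivial by the remark preceding the examples in Section \ref{sec:exceptional}.
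\end{proof}

\begin{lemma}\label{lem:large}
$r_1>a$.
\end{lemma}

\begin{proof}
As $\rho_1$ is odd, $r_1\equiv a$ modulo $2$. Since $s$ and $\rho_1$ generate $\Gamma$ and $a\ge2$, we have $r_1\ne a$. Suppose that $r_1<a$. Then $a\ge3$, so the divisors of Lemma \ref{lem:two} differ from $E$. Let $F$ be either of them. Lemma \ref{lem:low} gives $qs+ph=2\rho_i$ for some $i$. So $q=2l$ is even and $r_i=p+al>a$. Hence $F$ is centred at $Q_2$, and with $r:=r_2$ we have
\[
r=p+al,\qquad p=(2N-l)a-r_1.
\]
By Corollary \ref{cor:toric}, $F$ is monomial with weights $(r-2l,2l,p)/r$, so it is determined by $p$. As $p\equiv r$ modulo $a$, at most one of $F_1,F_2$ has $p\le2$.

We claim that an invariant monomial $M\ne\xi_1\xi_2$ with $\ord_FM=1$ is not divisible by $\xi_2$, and exists only if $p\le2$. It is certainly not divisible by $\xi_1\xi_2$. Suppose that $M=\xi_2^i\xi_3^j$ with $i,j\ge0$. Invariance means $js-ih=c\rho_2$ for an integer $c$, that is, $aj-2i=cr$ and $j\equiv c$ modulo $2$. Then
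\[
1=\ord_FM=(2li+pj)/r=j-lc.
\]
So $l$ is even and $c$ is odd, and $c>0$ because $j\ge0$. As $l$ is even and $p>0$, we get $p\ge2a-r_1>a$. Then $2i=a-cp<0$, which is absurd. Thus $M=\xi_1^i\xi_3^j$ with $i\ge1$. Now $aj+2i=cr$ with $c\ge1$, and $1=\ord_FM=i+j-lc$. Eliminating $j$ gives $cp=a-(a-2)i\le2$, as claimed.

Expand the function $x_4$ at $Q_2$. It does not contain $\xi_1\xi_2$, since $\ord_{F_2}x_4\ge2$. Because $\ord_{F_1}x_4=1$, the claim shows that $F_1$ has $p\le2$ and that $\xi_2\nmid x_4$, whatever the choice of the coordinates $\xi_i$. So $F_2$ has $p>2$. Let $e$ be an equation of $E$ at $Q_2$. The invariant $\xi_1e$ has order $1$ along $F_2$, so it contains $\xi_1\xi_2$ by the claim. We may therefore choose $\xi_2=e$. But $x_4$ vanishes on $E$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:cD}
$f$ is as in line \textup{2}, \textup{4} or \textup{5} of Table \textup{\ref{tbl:main}}. It is a weighted blow-up for an embedding of $X$ into $\bC^4/\mu_2$ or $\bC^5/\mu_2$.
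\end{theorem}

\begin{proof}
From $s=\rho_i-\frac{r_i-a}2h$ we get $b_Q\equiv(a+r_i)/2$ for the entry $(r_i,1)$. Put $r:=r_1$. By Lemma \ref{lem:large}, the weights of $z,x,y$ satisfy $\alpha<r/2\le|\delta|$. If the quadratic part $\ell^2$ of $\phi$ involves $x$ or $z$, then $\wt\phi\le r$. Otherwise we may assume that $\ell=y$, and then $\phi$ contains $x^2u$, $xzu$ or $z^2u$. Hence
\begin{equation}\label{eqn:upper}
\wt\phi\le r+1,\quad\text{with equality only if $\ell=y$}.
\end{equation}

\step{Step 1. The case \textup{(O1)}.}
Here $(r_1+r_2)/2=Na\le\wt\phi$, so $r_2=r$ or $r+2$. If $r_2=r+2$, then $\wt\phi=Na=r+1$ and $f$ is the weighted blow-up. As $r\equiv a$ modulo $2$, both $a$ and $r$ are odd. This is line 4.

If $r_2=r$, then $2\rho_1\in\bZ s$. Since $\rho_1$ generates $\Gamma/\bZ s\cong\bZ/a$, we get $a=2$ and $r=2r'$. The number $r'$ is even, because $b_Q\equiv r'+1$ is a unit. The bound $\wt\phi\ge r$ shows that $\ell$ does not involve $z$. So $\ell^2$ has weight $r=Na$, and $f$ is the weighted blow-up. The divisor $E$ is Cartier where $u\neq0$. It is also Cartier where $z\ne0$, as $K_Y$ is. The locus $z=u=0$ in $E$ is the single point $\ell=0$ of the projective line with coordinates $x,y$. Both entries of $J$ come from this point, and we have line 2.

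\step{Step 2. In the case \textup{(O2)}, $\delta=\rho_1+h$ and $\wt\phi=r+1$.}
We have $d=|\delta|>r/2$, as $\psi$ involves $x$. Also $d_0=|\delta|+\alpha>a$, so no binomial $z^2-cu^a$ is a relation. Every homogeneous polynomial in $z,u$ is a product of such binomials and a monomial. Hence $z,u$ are algebraically independent in $R$.

Inequality (\ref{eqn:jac}) reads
\begin{equation}\label{eqn:jacD}
\nu(\partial\phi/\partial x)\ge|\delta|,\qquad\nu(\partial\phi/\partial y)\ge r/2.
\end{equation}
Suppose that $\wt\phi<r/2+|\delta|$. Then $\partial\phi_0/\partial x$ and $\partial\phi_0/\partial y$ lie in $I$ and have weight less than $d$, so they vanish. Then $\phi_0$ is a relation in $z,u$, which is impossible. Thus $\wt\phi\ge r/2+|\delta|\ge r+1$. By (\ref{eqn:upper}) both are equalities, and $\ell=y$.

\step{Step 3. In the case \textup{(O2)}, $r_2=r+4$.}
By Step 2 we can write $\psi=xu+\psi'(z,u)$. It is irreducible, as it is not divisible by $u$. If $\partial\phi_0/\partial y$ were not zero, then the second inequality in (\ref{eqn:jacD}) would be an equality, although $x,z,u$ satisfy $\psi$. So $\phi_0\in\bC[x,z,u]$, and Lemma \ref{lem:filtration}(ii) gives $\phi_0=\mu\psi$ with $\mu\in\bC[x,z,u]$ of weight $r/2<d$. The derivative $\partial\phi_0/\partial x$ equals $\mu u\ne0$ in $R$. So the first inequality in (\ref{eqn:jacD}) is an equality, and $y,z,u$ are algebraically independent in $R$. By Lemma \ref{lem:filtration}(ii) again, $T/(\psi)$ is a subring of $R$.

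The part $\phi_1$ of $\phi$ of weight $r+2$ contains $y^2$, so $\phi_1\notin(\mu,\psi)$. The function $\psi$ belongs to $A^{\delta+h}$, and its class $w\in R_{\delta+h}$ satisfies $\mu w+\phi_1=0$. Hence $w\notin T/(\psi)$. By (\ref{eqn:excess}) this forces $|\rho_2|\le|\delta|+1$. Thus $\rho_2=\delta+h=\rho_1+2h$, which is line 5.

Finally, embed $X^\sharp$ into $\bC^5$ by the equations $\psi-w=\mu w+\phi-\phi_0=0$. Their lowest parts $\psi$ and $\mu w+\phi_1$ form a regular sequence of degrees $\delta$ and $\rho_1+\rho_2$. The quotient by them has Hilbert series $H$, so $f$ is the weighted blow-up by Lemma \ref{lem:filtration}(iii).
\end{proof}

The following examples, in which $P$ is of type c$D/2$, complete the proof of Theorem \ref{thm:main}(ii).

\begin{example}[Line 2]
Let $r'\ge2$ be even. Take $y^2+x^2u+z^{2r'}+u^{2r'}=0$, and give $x,y,z,u$ the weights $r',r',1,1$. Then $\cE=(y^2+z^{2r'}+u^{2r'}=0)$ is integral. Any two of the degrees $s+(r'-1)h$, $s$, $h$ generate $\Gamma$. So outside the $x$-axis, $\cE$ is smooth with trivial stabilisers. The $x$-chart is
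\[
(ue+u^{2r'}+z^{2r'}+y^2=0)\subset\bC^4_{uezy}/\tfrac1{2r'}(1,-1,r'+1,0).
\]
Its origin is a c$A/2r'$ point with basket $2\times\frac1{2r'}(1,-1,r'+1)$.
\end{example}

\begin{example}[Line 4]
Let $a\ge3$ be odd, $N\ge2$ even and $r=Na-1$. Take $y^2+x^2u+z^{2N}+u^{r+1}=0$, and give $x,y,z,u$ the weights $\frac r2,\frac{r+2}2,\frac a2,1$. The equation of $\cY$ has $y^2e$ in place of $y^2$. So $\cE$ is integral and $\cY$ is smooth along it. The stabilisers on $\cE$ are trivial outside the $x$-axis and the $y$-axis. These axes give the two points of line 4, with coordinates $y,e,z$ and $u,x,z$ respectively. They are terminal, since $2N$ times the character of $z$ is $\pm1$ there.
\end{example}

\begin{example}[Line 5]
Let $a\ge2$, let $N\ge3$ be odd and $r=Na-2$. Let $w$ be odd, and give $x,y,z,u,w$ the weights $\frac r2,\frac{r+2}2,\frac a2,1,\frac{r+4}2$. Define $X^\sharp$ by setting $e=1$ in the following equations of $\cY$:
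\[
y^2+xw+u^{r+2}=0,\qquad xu+z^N+we=0.
\]
The open set $x\neq0$ of $\cE$ is $\bC^*\times\bC^2$ and its complement has dimension two, so $\cE$ is integral. Along $\cE$ the Jacobian matrix has the minors $x^2$, $w^2$ and $2yu$ up to sign, and these have no common zero on $\cE$. The stabilisers on $\cE$ are trivial outside the $x$-axis and the $w$-axis. These axes give the two points of line 5, with coordinates $y,e,z$ and $u,y,z$ respectively. They are terminal, since $N$ times the character of $z$ is $\pm1$ there.
\end{example}

\begin{thebibliography}{KMM87}
\bibitem[ABR02]{ABR02}
S.~Alt{\i}nok, G.~Brown and M.~Reid, \emph{Fano 3-folds, K3 surfaces and graded rings}, Contemp. Math. \textbf{314} (2002), 25--53.
\bibitem[Ar68]{Ar68}
M.~Artin, \emph{On the solutions of analytic equations}, Invent. Math. \textbf{5} (1968), 277--291.
\bibitem[Ar69]{Ar69}
M.~Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES \textbf{36} (1969), 23--58.
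\bibitem[Ha99]{Ha99}
T.~Hayakawa, \emph{Blowing ups of 3-dimensional terminal singularities}, Publ. Res. Inst. Math. Sci. \textbf{35} (1999), 515--570.
\bibitem[Ha00]{Ha00}
T.~Hayakawa, \emph{Blowing ups of 3-dimensional terminal singularities, II}, Publ. Res. Inst. Math. Sci. \textbf{36} (2000), 423--456.
\bibitem[JM12]{JM12}
M.~Jonsson and M.~Musta\c{t}\u{a}, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier \textbf{62} (2012), 2145--2209.
\bibitem[Ka01]{Ka01}
M.~Kawakita, \emph{Divisorial contractions in dimension three which contract divisors to smooth points}, Invent. Math. \textbf{145} (2001), 105--119.
\bibitem[Ka02]{Ka02}
M.~Kawakita, \emph{Divisorial contractions in dimension three which contract divisors to compound $A_1$ points}, Compositio Math. \textbf{133} (2002), 95--116.
\bibitem[Ka03]{Ka03}
M.~Kawakita, \emph{General elephants of three-fold divisorial contractions}, J. Amer. Math. Soc. \textbf{16} (2003), 331--362.
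\bibitem[Ka05]{Ka05}
M.~Kawakita, \emph{Three-fold divisorial contractions to singularities of higher indices}, Duke Math. J. \textbf{130} (2005), 57--126. Our Theorem \ref{thm:main} is Theorem 1.1 of the version arXiv:math/0306065.
\bibitem[Ka12]{Ka12}
M.~Kawakita, \emph{Supplement to classification of threefold divisorial contractions}, Nagoya Math. J. \textbf{206} (2012), 67--73.
\bibitem[Ka24]{Ka24}
M.~Kawakita, \emph{Complex algebraic threefolds}, Cambridge University Press, 2024.
\bibitem[Km88]{Km88}
Y.~Kawamata, \emph{Crepant blowing-up of 3-dimensional canonical singularities and its application to degenerations of surfaces}, Ann. of Math. \textbf{127} (1988), 93--163.
\bibitem[Km93]{Km93}
Y.~Kawamata, \emph{The minimal discrepancy of a 3-fold terminal singularity}, appendix to V.~V.~Shokurov, \emph{3-fold log flips}, Russian Acad. Sci. Izv. Math. \textbf{40} (1993), 95--202.
\bibitem[Km96]{Km96}
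Y.~Kawamata, \emph{Divisorial contractions to 3-dimensional terminal quotient singularities}, Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996, 241--246.
\bibitem[KMM87]{KMM87}
Y.~Kawamata, K.~Matsuda and K.~Matsuki, \emph{Introduction to the minimal model problem}, Adv. Stud. Pure Math. \textbf{10} (1987), 283--360.
\bibitem[KS88]{KS88}
J.~Koll\'ar and N.~I.~Shepherd-Barron, \emph{Threefolds and deformations of surface singularities}, Invent. Math. \textbf{91} (1988), 299--338.
\bibitem[Mo82]{Mo82}
S.~Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. \textbf{116} (1982), 133--176.
\bibitem[Mo85]{Mo85}
S.~Mori, \emph{On 3-dimensional terminal singularities}, Nagoya Math. J. \textbf{98} (1985), 43--66.
\bibitem[Mo88]{Mo88}
S.~Mori, \emph{Flip theorem and the existence of minimal models for 3-folds}, J. Amer. Math. Soc. \textbf{1} (1988), 117--253.
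\bibitem[Re83]{Re83}
M.~Reid, \emph{Minimal models of canonical 3-folds}, Adv. Stud. Pure Math. \textbf{1} (1983), 131--180.
\bibitem[Re87]{Re87}
M.~Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. \textbf{46}, Part 1 (1987), 345--414.
\end{thebibliography}

\end{document}
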